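\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
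\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\GL}{\widetilde{\mathrm{GL}}^+(2,\mathbb{R})}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\cone}{cone}

\title[Torelli theorems for moduli spaces on cubic threefolds]{Torelli theorems for Bridgeland moduli spaces on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every moduli space of stable objects of primitive class in the Kuznetsov component of a smooth cubic threefold $Y$ determines $Y$, and determines the class up to the Serre functor and duality. Outside one explicit series of classes, we also find all isomorphisms between these moduli spaces. In particular, their automorphism group is $\Aut(Y)$. As an application, we prove a Torelli theorem for the Fano manifolds which arise as general fibers of their Abel--Jacobi maps. The main step is a classification of the minimal rational curves on the moduli spaces.
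\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli space of sheaves is built out of a variety and a numerical class, and one would like to know how much of this input it remembers. For curves the answer is classical. Apart from exceptions in low genus, the moduli space of bundles with fixed determinant recovers the curve \cite{MN,Ty,NR75}. Moreover, Kouvidakis--Pantev \cite{KP} showed that isomorphisms between such spaces come from isomorphisms of curves, twists by line bundles and duality. Statements of this kind are called \emph{non-abelian Torelli theorems}.

\subsection{Moduli spaces on Kuznetsov components}

Let $Y$ be a smooth cubic threefold. Its \emph{Kuznetsov component} $\Ku(Y)\subset\D^b(Y)$ is often regarded as a non-commutative curve. It carries an essentially unique Serre-invariant stability condition, so each primitive numerical class $v$ has a canonical moduli space $M_Y(v)$ of stable objects. Li--Lin--Pertusi--Zhao \cite{LLPZ} proved that these spaces share the basic features of moduli spaces of bundles on curves. They are smooth, irreducible and projective, and in dimension greater than five they are fibered over the intermediate Jacobian $J(Y)$ with Fano general fiber.

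The two smallest moduli spaces are the Fano surface of lines and the blow-up of the theta divisor of $J(Y)$. Each of them determines $Y$, and each leads to a proof of the categorical Torelli theorem \cite{BMMS,PY,BBF}. The remaining ones form an infinite collection of unbounded dimension, with no comparable description in general. To our knowledge, the following questions have remained open for them.

\begin{question}\label{q-main}\leavevmode
\begin{enumerate}
\item Does the variety $M_Y(v)$ determine $Y$ and $v$?
\item What are the isomorphisms between these moduli spaces, and between their Fano fibers?
\end{enumerate}
\end{question}

\subsection{Main Results}

\subsubsection{The non-abelian Torelli theorem}

The numerical Grothendieck group of $\Ku(Y)$ is the hexagonal lattice $\ZZ[\zeta]$, where $\zeta=e^{\pi i/3}$. The Serre functor and a duality functor generate its dihedral group of symmetries. The orbit of a primitive class $v$ contains a unique element $n+m\zeta$ with $0\leq m\leq n$, and we call $(m,n)$ the \emph{type} of $v$. Then $\dim M_Y(v)=m^2+mn+n^2+1$. Our first theorem answers Question~\ref{q-main}~(1), with no genericity assumption on the cubics.

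\begin{theorem}[Theorem \ref{thm-torelli}]\label{intro-torelli}
Let $Y,Y'$ be smooth cubic threefolds and let $v,v'$ be primitive classes. Then $M_Y(v)\cong M_{Y'}(v')$ if and only if $Y\cong Y'$ and $v,v'$ have the same type.
\end{theorem}

The type is not determined by the dimension. For instance, the types $(1,9)$ and $(5,6)$ both give dimension $92$, and the number of types of a given dimension is unbounded.

\subsubsection{Isomorphisms between moduli spaces}

We call an isomorphism of moduli spaces \emph{standard} if it is induced by an isomorphism of cubics composed with Serre functors, shifts and duality.

\begin{theorem}[Corollary \ref{cor-standard}]\label{intro-standard}
Let $v$ be a primitive class of type $(m,n)$ with $m\geq 2$. Then every isomorphism $M_Y(v)\cong M_{Y'}(v')$, with $v'$ primitive, is standard. Moreover, $\Aut(M_Y(v))=\Aut(Y)$.
\end{theorem}

We do not classify the isomorphisms for the types $(1,n)$; see Remark~\ref{rmk-limits}.

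\subsubsection{Fibers of the Abel--Jacobi map}

For a curve, all fibers of the determinant map are isomorphic. For a cubic threefold the opposite happens: a general fiber of the Abel--Jacobi map remembers which fiber it is.

\begin{theorem}[Corollary \ref{cor-fibers}]\label{intro-fibers}
Let $v,v'$ be primitive classes of types $(m,n)$ and $(m',n')$ with $m,m'\geq 2$. Let $X\subset M_Y(v)$ and $X'\subset M_{Y'}(v')$ be general fibers of the Abel--Jacobi maps. Then every isomorphism $X\cong X'$ is the restriction of a standard isomorphism $M_Y(v)\cong M_{Y'}(v')$. If $m,m'\geq 7$, this holds for all smooth fibers.
\end{theorem}

In particular, if $\Aut(Y)$ is trivial, then the general fibers are pairwise non-isomorphic Fano manifolds without non-trivial automorphisms.

\subsubsection{Minimal rational curves}

These theorems rest on a description of the rational curves of least degree through a general point. In Section~\ref{sec-curves} we construct curves in $M_Y(v)$ by modifying a stable object along a line of $Y$. Following the terminology for bundles on curves, we call them \emph{Hecke curves}.

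\begin{theorem}[Proposition \ref{prop-codim} and Theorem \ref{thm-minimal}]\label{intro-minimal}
Let $v$ be a primitive class of type $(m,n)$ with $m\geq 2$. There is a closed subset $\Sigma\subset M_Y(v)$ of codimension at least $m-1$ with the following property. Every rational curve not contained in $\Sigma$ has anticanonical degree at least $m+n$, with equality exactly for Hecke curves.
\end{theorem}

\subsection{Methods}

A rational curve in $M_Y(v)$ is a family $\cE$ of stable objects over $\PP^1$. We study it through the objects $W_k=\mathrm{R}\Gamma(\PP^1,\cE(k))$ of $\Ku(Y)$. The degree of the curve is a sum of positive contributions from the Harder--Narasimhan factors of any one $W_k$. If the degree is at most $m+n$, the hexagonal lattice leaves only two options. Either some $W_k$ is the object attached to a line, and the curve is a Hecke curve, or the phases of every $W_k$ have a large gap. In the second case, cutting at the gap gives a subobject of each member of the family, and a dimension count shows that a general stable object has no such subobject. This proves Theorem~\ref{intro-minimal}.

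The Hecke curves through a very general point $E$ form a smooth variety $\cC_E$, fibered over the Fano surface of lines with rational general fiber. This already recovers $Y$. The fiber over a line $\ell$ is cut out by a pencil of bilinear forms in $\PP^{m-1}\times\PP^{n-1}$, and this pencil turns out to be a linear presentation of $E|_\ell$. So $\cC_E$, with a natural line bundle, determines the pull-back of $E$ to the universal line up to a twist. A descent argument then recovers $E$ itself (Proposition~\ref{prop-reconstruct}), which gives Theorems~\ref{intro-standard} and~\ref{intro-fibers}. For the types $(1,n)$ in Theorem~\ref{intro-torelli}, we use rational curves of degree one instead.

\subsection{Related Work}

\subsubsection{Hecke curves}
For bundles on curves, Hecke curves were introduced by Narasimhan--Ramanan \cite{NR78}, whose $(k,l)$-stability is the model for Definition~\ref{def-special}. Their minimality was proved by Hwang \cite{Hw} in rank two and by Sun \cite{Sun} in general. The idea of deducing Torelli theorems and automorphism groups from minimal rational curves is taken from Hwang--Ramanan \cite{HR} and from \cite{Sun}.

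\subsubsection{Moduli spaces on cubic threefolds}
Stability conditions on $\Ku(Y)$ were constructed in \cite{BMMS,BLMS}. Their Serre-invariance is proved in \cite{PY}, and the uniqueness of Serre-invariant stability conditions in \cite{JLLZ,FP}. The general theory of the spaces $M_Y(v)$ is developed in \cite{LLPZ} and surveyed in \cite{Pe}. The extension loci of Proposition~\ref{prop-codim} are of the kind studied in \cite{LLPZ}. That paper also constructs curves of degree one from extensions, and Proposition~\ref{prop-lines} shows that there are no others.

\subsection{Notation and conventions}
\begin{itemize}
\item We work over $\CC$. Functors applied to complexes are derived.
\item Dimensions of $\Hom$ and $\Ext^i$ are written $\hom$ and $\ext^i$.
\item For a slicing $\cP$ and an interval $I$, the category $\cP(I)$ consists of the objects whose Harder--Narasimhan (HN) factors have phases in $I$. The largest and smallest of these phases are $\phi^+$ and $\phi^-$.
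\item $\PP(V)$ is the space of one-dimensional subspaces of $V$.
\item The \emph{degree} of a morphism $f\colon\PP^1\to X$ is $\deg f^*T_X$.
\item ``MRC quotient'' means maximal rationally connected quotient.
\end{itemize}

\subsection{Organization of the paper}
Sections~\ref{sec-cubics} and~\ref{sec-stability} contain the known results that we use. In Section~\ref{sec-special}, we bound the locus of special objects. In Section~\ref{sec-curves}, we classify curves of degree one and prove Theorem~\ref{intro-minimal}. In Section~\ref{sec-variety}, we reconstruct an object from the Hecke curves through it. The Torelli theorems are proved in Section~\ref{sec-torelli}.

\section{Cubic threefolds and their Kuznetsov components}\label{sec-cubics}

\subsection{The Fano surface of lines}

Let $Y\subset\PP^4$ be a smooth cubic threefold. Its automorphism group is finite. Let $F\subset\Gr(2,5)$ be its surface of lines, $\cS$ the tautological bundle on $F$, and
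\[F\xleftarrow{\ q\ }P=\PP(\cS)\xrightarrow{\ p\ }Y\]
the universal line.

\begin{theorem}[{\cite{CG}}]\label{thm-CG}
The surface $F$ is smooth and connected with ample canonical bundle, and it embeds into the abelian fivefold $J(Y)$. We have $\Omega_F\cong\cS^\vee$ and $H^0(F,\cS^\vee)=H^0(Y,\oh_Y(1))$. The morphism $p$ is generically finite of degree six.
\end{theorem}

\begin{corollary}\label{cor-F}
Every endomorphism of $\cS$ is a scalar. If $F'$ is the surface of lines of another smooth cubic threefold $Y'$, then every isomorphism $F\cong F'$ is induced by a unique isomorphism $Y\cong Y'$.
\end{corollary}

\begin{proof}
A general point of $Y$ is the intersection of two lines. Hence an endomorphism of $\CC^5$ which preserves every fiber of $\cS$ is a scalar. This gives the first claim and the uniqueness. For existence, note that $F\subset\Gr(2,5)$ is the morphism defined by the global sections of $\Omega_F$, and that $Y$ is the union of its lines.
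\end{proof}

\subsection{The Kuznetsov component}

Let $\Ku(Y)=\langle\oh_Y,\oh_Y(1)\rangle^\perp$, and let $\pr\colon\D^b(Y)\to\Ku(Y)$ be the left adjoint of the inclusion. By \cite[\S 4]{Ku}, the Serre functor $S$ of $\Ku(Y)$ satisfies
\begin{equation}\label{eq-serre}
S\cong\pr(-\otimes\oh_Y(1))[1],\qquad S^3\cong[5]
\end{equation}
as Fourier--Mukai functors. By Serre duality on $Y$, the functor $\DD=\mathrm{R}\sHom(-,\oh_Y(-1))$ is an anti-autoequivalence of $\Ku(Y)$.

The ideal sheaf $I_\ell$ of a line lies in $\Ku(Y)$, and $\ext^1(I_\ell,I_\ell)=2$. For $j\in\ZZ$ we put
\[U_j(\ell):=S^{-j}(I_\ell)[2j],\qquad\text{so that}\qquad U_{j+3}\cong U_j[1],\quad S(U_j)\cong U_{j+5}.\]
The classes of $U_0$ and $U_1$ form a basis of the numerical Grothendieck group $\cN(\Ku(Y))$ \cite{BMMS}. We identify this group with $\ZZ[\zeta]$ so that $[U_j]=\zeta^j$. For $x=x_0+x_1\zeta$ and $y=y_0+y_1\zeta$, the Euler form is
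\begin{equation}\label{eq-euler}
\chi(x,y)=-(x_0y_0+x_1y_1+x_1y_0).
\end{equation}
In particular $\chi(x,x)=-|x|^2$.

\begin{lemma}\label{lem-pencil}
For each line $\ell$ we have $U_{-3}\cong\pr(\oh_\ell)[-2]$ and $U_{-1}\cong\pr(\oh_\ell(1))[-2]$. The induced map $H^0(\oh_\ell(1))\to\Hom(U_{-3},U_{-1})$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $\pr$ kills $\oh_Y$ and $\oh_Y(1)$, we have $\pr(\oh_\ell)\cong I_\ell[1]$ and $\pr(\oh_\ell(1))\cong\pr(I_\ell(1))[1]\cong S(I_\ell)$. This is the first claim. By Serre duality, $\Hom(U_{-3},U_{-1})$ is dual to $\Ext^1(U_{-1},U_{-1})$, so it has dimension two.

It remains to check injectivity. There is an exact triangle
\[H^0(I_\ell(1))\otimes\oh_Y\to I_\ell(1)\to\pr(I_\ell(1)).\]
If a linear form $s$ induces the zero map $I_\ell\to\pr(I_\ell(1))$, then $s\colon I_\ell\to I_\ell(1)$ lifts to the first term. As $\Hom(I_\ell,\oh_Y)=\CC$, this means that $s$ vanishes on $\ell$.
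\end{proof}

\section{Bridgeland stability conditions and moduli spaces}\label{sec-stability}

\subsection{Serre-invariant stability conditions}

A stability condition on $\Ku(Y)$ is \emph{Serre-invariant} if $S$ preserves its $\GL$-orbit.

\begin{theorem}\label{thm-stab}\leavevmode
\begin{enumerate}
\item \textup{(\cite{BLMS,PY})} There is a Serre-invariant stability condition on $\Ku(Y)$ whose central charge is injective on $\cN(\Ku(Y))\otimes\mathbb{R}$. Its stable objects of class $[I_\ell]$ are, up to even shifts, the ideal sheaves of lines.
\item \textup{(\cite[Appendix A]{JLLZ}, \cite{FP})} All Serre-invariant stability conditions on $\Ku(Y)$ lie in one $\GL$-orbit.
\end{enumerate}
\end{theorem}

Since $S$ acts on $\cN(\Ku(Y))$ with finite order, we can choose $\sigma=(\cP,Z)$ in this orbit so that $S$ acts on central charges by a rotation. Then \eqref{eq-serre} gives
\[S(\cP(\theta))=\cP(\theta+\tfrac53)\quad\text{for all }\theta.\]
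We rescale so that $I_\ell$ has phase $0$ and central charge $1$. Then $Z$ is the inclusion $\ZZ[\zeta]\subset\CC$. A semistable object of primitive class is stable, and the stable objects of class $\zeta^j$ and phase $j/3$ are the objects $U_j(\ell)$.

By Serre duality, if $A$ and $B$ are semistable and $\Hom(A,B)\neq0$, then
\begin{equation}\label{eq-range}
0\leq\phi(B)-\phi(A)\leq\tfrac53.
\end{equation}
In particular,
\begin{equation}\label{eq-ext2}
\Ext^{i}(A,B)=0\ \text{ for all } i\geq 2\qquad\text{if }\phi^+(A)-\phi^-(B)<\tfrac13.
\end{equation}
We will often use, without comment, that for an exact triangle $A\to B\to C$ we have $\phi^+(B)\leq\max\{\phi^+(A),\phi^+(C)\}$ and $\phi^-(B)\geq\min\{\phi^-(A),\phi^-(C)\}$.

\subsection{Moduli spaces}

Let $I$ be a closed interval of length less than $\frac13$. By the openness and boundedness results of \cite{BLMNPS}, the objects of $\cP(I)$ of class $a$ form an algebraic stack of finite type. By \eqref{eq-ext2}, it is smooth of dimension $-\chi(a,a)$.

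For a primitive class $v$, let $M(v)=M_Y(v)$ be the moduli space of stable objects of class $v$ and fixed phase. It has a universal family, because \eqref{eq-euler} is unimodular. The second Chern class defines the Abel--Jacobi map $\Phi\colon M(v)\to J(Y)$, up to translation.

\begin{theorem}\label{thm-moduli}
Let $v$ be a primitive class.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.4]{LLPZ})} $M(v)$ is a smooth irreducible projective variety of dimension $|v|^2+1$. If $|v|^2\geq7$, then $\Phi$ is surjective with connected fibers, and its general fiber is a Fano manifold.
\item \textup{(\cite[Theorem 1.1]{PY})} If $|v|^2=1$, then $M(v)\cong F$.
\item \textup{(\cite[Theorems 7.1 and 8.7]{BBF})} If $|v|^2=3$, then $M(v)$ is the blow-up of the theta divisor $\Theta\subset J(Y)$ at its singular point, and the exceptional divisor is isomorphic to $Y$.
\end{enumerate}
\end{theorem}

A primitive class has $|v|^2=1$, $|v|^2=3$ or $|v|^2\geq7$. Accordingly, the MRC quotient of $M(v)$ is birational to $F$, $\Theta$ or $J(Y)$.

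The functor $\DD$ carries $\sigma$ to a Serre-invariant stability condition, after phases are reversed. So by Theorem~\ref{thm-stab}~(2) it preserves stable objects. The same holds for $f_*$, where $f\colon Y\to Y'$ is an isomorphism.

\begin{definition}
An isomorphism $M_Y(v)\cong M_{Y'}(v')$ is \emph{standard} if it is induced by a composition of shifts and functors of the form $f_*$, $S$ and $\DD$.
\end{definition}

On $\ZZ[\zeta]$, the functor $S$ is a rotation of order six. The functor $\DD$ transposes the Euler form, so it is a reflection. Thus every $M(v)$ has a standard isomorphism to $M(n+m\zeta)$, where $(m,n)$ is the type of $v$.

\section{Special objects}\label{sec-special}

In Sections~\ref{sec-special}--\ref{sec-variety} we fix a class $v=n+m\zeta$ with $1\leq m<n$ and $\gcd(m,n)=1$. We let $\varphi\in(0,\frac13)$ be its phase, and we write $M=M(v)$ and
\[\delta:=m+n.\]
The \emph{height} of a class $x=x_0+x_1\zeta$, or of an object of this class, is
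\[h(x):=\chi(x,v)-\chi(v,x)=mx_0-nx_1.\]
It vanishes exactly on $\ZZ v$. It is positive on semistable objects with phase in $(\varphi-1,\varphi)$, and negative on those with phase in $(\varphi,\varphi+1)$.

\begin{lemma}\label{lem-height}
If $A$ is semistable with phase in $(-\frac23,0)$, then $h(A)\geq\delta$. Equality holds only if $A\cong U_{-1}(\ell)$ for some line $\ell$.
\end{lemma}

\begin{proof}
We have $[A]=r-s\zeta$ with integers $r,s\geq1$, so $h(A)=rm+sn$. Equality forces $[A]=1-\zeta=\zeta^{-1}$.
\end{proof}

\begin{definition}\label{def-special}
An object $E\in M$ is \emph{special} if there is an exact triangle $A\to E\to C$ with
\[0\neq A\in\cP([0,\varphi]),\qquad 0\neq C\in\cP([\varphi,\tfrac13]),\qquad h(A)\leq\delta.\]
We denote by $\Sigma\subset M$ the closure of the set of special objects.
\end{definition}

\begin{proposition}\label{prop-codim}
If $m\geq2$, then $\Sigma$ has codimension at least $m-1$ in $M$.
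\end{proposition}

\begin{proof}
A triangle as in Definition~\ref{def-special} is a short exact sequence in the abelian category $\cP([0,1))$. We first reduce to the case
\begin{equation}\label{eq-gap}
\phi^+(C)-\phi^-(A)<\tfrac13.
\end{equation}
If $A$ has an HN factor of positive phase, we replace $A$ by its part of positive phase, and $C$ by the corresponding quotient of $E$. Otherwise, if $C$ has an HN factor of phase less than $\frac13$, we replace $C$ by its part of phase less than $\frac13$, and $A$ by the corresponding kernel. In both cases $h(A)=-h(C)$ does not increase, and the conditions of Definition~\ref{def-special} persist because $E$ is stable. The only remaining case is $A\in\cP(0)$ and $C\in\cP(\frac13)$. Then $[A]=n$ and $h(A)=mn>m+n$, which is excluded.

There are finitely many possibilities for $a=[A]$ and $c=[C]$. By \eqref{eq-ext2} and \eqref{eq-gap}, we have $\ext^1(C,A)-\hom(C,A)=-\chi(c,a)$. So the stack of these short exact sequences has dimension at most
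\[-\chi(a,a)-\chi(c,c)-\chi(c,a)=-\chi(v,v)+\chi(a,c).\]
It is representable over the stack of stable objects of class $v$, which has dimension $-\chi(v,v)$. Hence its image in $M$ has codimension at least
\[-\chi(a,c)=a_0c_0+a_1c_1+a_1c_0.\]
Here all coordinates are non-negative, $a_0,c_1\geq1$, $a_0+c_0=n$ and $a_1+c_1=m$. By \eqref{eq-gap}, either $c_0\geq1$ or $a_1\geq1$. In the first case $a_0c_0\geq n-1$, and in the second case $a_1c_1\geq m-1$.
\end{proof}

\begin{lemma}\label{lem-nonspecial}
Let $E\in M$ be non-special.
\begin{enumerate}
\item There is no exact triangle $A\to E\to C$ with $0\neq A\in\cP((-\frac23,\varphi])$, $0\neq C\in\cP([\varphi,1))$ and $h(A)<\delta$.
\item For every line $\ell$, we have $\RHom(U_{-1}(\ell),E)=\CC^m$ and $\RHom(U_{-3}(\ell),E)=\CC^n$, both in degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the HN factors of $A$ and of $C[-1]$ have non-negative heights, and $h(C[-1])=h(A)<\delta$. By Lemma~\ref{lem-height}, none of them has phase in $(-\frac23,0)$. So $E$ would be special.

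For (2), the Euler characteristics are $m$ and $n$ by \eqref{eq-euler}. By \eqref{eq-range}, the only other groups that could be non-zero are
\[\Ext^1(U_{-1},E)\cong\Hom(E,U_1)^\vee\qquad\text{and}\qquad\Ext^{-1}(U_{-3},E)=\Hom(U_0,E).\]
The object $U_0$ is simple in $\cP([0,1))$, so a non-zero map $U_0\to E$ is injective there. Since $h(U_0)=m<\delta$, this contradicts (1). Likewise $U_1$ is simple in $\cP((-\frac23,\frac13])$, so a non-zero map $E\to U_1$ is surjective there. Its kernel has height $n<\delta$, which again contradicts (1).
\end{proof}

\section{Rational curves on Bridgeland moduli spaces}\label{sec-curves}

In this section, we classify the curves of degree one in $M$, and the curves of least degree through a non-special point.

\subsection{Families over the projective line}

Let $f\colon\PP^1\to M$ be a morphism, given by a family $\cE\in\D^b(Y\times\PP^1)$ with fibers $E_t$. For $k\in\ZZ$, let $W_k\in\Ku(Y)$ be the push-forward to $Y$ of $\cE(k):=\cE\otimes\oh_{\PP^1}(k)$. A linear form $s_t$ vanishing at $t\in\PP^1$ gives an exact triangle
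\[W_{k-1}\xrightarrow{s_t}W_k\to E_t,\]
so $[W_k]=[W_0]+kv$. The resolution of the diagonal of $\PP^1$ gives an exact triangle
\begin{equation}\label{eq-beilinson}
W_{k-1}\boxtimes\oh(-1)\to W_k\boxtimes\oh\to\cE(k).
\end{equation}

\begin{lemma}\label{lem-degree}
For every $k$ we have $\deg f=h(W_k)$ and $W_k\in\cP([\varphi-1,\varphi])$.
\end{lemma}

\begin{proof}
The relative complex $\RHom(\cE,\cE)$ on $\PP^1$ has cohomology $\oh$ in degree zero, $f^*T_M$ in degree one, and no other cohomology. By \eqref{eq-beilinson}, its degree is
\[\chi(W_k,W_{k-1})-\chi(W_{k-1},W_k)=-h(W_k).\]
This proves the first claim.

Let $T$ be semistable. If $\phi(T)>\varphi$, the perfect complex $\RHom(T,\cE)$ on $\PP^1$ has fibers in degrees $\geq1$. Hence $\Hom(T,W_k)=0$. If $\phi(T)<\varphi-1$, then $\RHom(\cE,T)$ has fibers in degrees $\geq2$. By duality on $\PP^1$,
\[\Hom(W_k,T)=H^1\big(\PP^1,\RHom(\cE,T)(-k-2)\big)=0.\qedhere\]
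\end{proof}

Fix $k$ and a real number $\theta\in[\varphi-1,\varphi)$. Let $W_j^+\to W_j\to W_j^-$ be the triangle with $W_j^+\in\cP((\theta,\varphi])$ and $W_j^-\in\cP([\varphi-1,\theta])$. It is functorial, so $s_t$ induces maps $W_{k-1}^\pm\to W_k^\pm$. Let $E_t^\pm$ be their cones. The classes $[E_t^\pm]$ do not depend on $t$.

\begin{lemma}\label{lem-cut}
There is an exact triangle $E_t^+\to E_t\to E_t^-$ with $E_t^+\in\cP((\theta,\varphi])$ and $E_t^-\in\cP([\varphi,\theta+1])$. If $[E_t^+]=0$, then $W_{k-1}^+=W_k^+=0$. If $[E_t^-]=0$, then $W_{k-1}^-=W_k^-=0$.
\end{lemma}

\begin{proof}
The triangle comes from the $3\times3$ lemma. By construction, the phases of $E_t^+$ are greater than $\theta$, and those of $E_t^-$ are at most $\theta+1$. The other two bounds follow from the triangles $E_t^-[-1]\to E_t^+\to E_t$ and $E_t\to E_t^-\to E_t^+[1]$.

Suppose that $[E_t^+]=0$. The bounds on phases then give $E_t^+=0$ for all $t$. So every non-zero linear form induces an isomorphism $W_{k-1}^+\to W_k^+$. Applying $\Hom(W_{k-1}^+,-)$, we get a pencil of square matrices all of whose non-zero members are invertible. Such matrices have size zero, so $W_{k-1}^+=W_k^+=0$. The other case is the same.
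\end{proof}

\begin{proposition}\label{prop-positive}
If $f$ is non-constant, then $\deg f\geq1$ and $0\neq W_k\in\cP((\varphi-1,\varphi))$ for all $k$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem-cut} twice: once with $\theta$ so close to $\varphi$ that $W^+_{k-1},W_k^+\in\cP(\varphi)$, and once with $\theta=\varphi-1$. In both cases $[E_t^+]$ and $[E_t^-]$ are multiples of $v$. They are non-negative multiples by the bounds on phases, and their sum is $v$, so one of them is zero. Therefore, if $W_k$ has an HN factor of phase $\varphi$ or $\varphi-1$, then $W_k$ is semistable of that phase and $\deg f=h(W_k)=0$.

By Lemma~\ref{lem-degree} we have $\deg f\geq 0$, so it remains to exclude $\deg f=0$. In that case $[W_0]\in\ZZ v$, and we can choose $k$ with $[W_k]=0$. All HN factors of $W_k$ have height zero, so $W_k$ is semistable or zero by the previous paragraph. Hence $W_k=0$, and \eqref{eq-beilinson} shows that $f$ is constant.
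\end{proof}

\subsection{Curves of degree one}

There is a unique class $a=a_0+a_1\zeta$ with $h(a)=1$ and $0\leq a_1<m$. It satisfies $1\leq a_0\leq n$. Put $c:=v-a$. Then $a$ and $c$ form a basis of $\ZZ[\zeta]$, and we choose their phases in $[0,\frac13]$. Since $n\geq2$, we have $c\neq\zeta$. So these phases differ by less than $\frac13$. For $A\in M(a)$ and $C\in M(c)$ we therefore get
\[\ext^1(C,A)=-\chi(c,a)=c_0a_0+c_1a_1+c_1a_0\geq2.\]
Let $\GG\to M(a)\times M(c)$ be the bundle with fibers $\Gr(2,\Ext^1(C,A))$.

\begin{proposition}\label{prop-lines}
The variety $\GG$ is the normalization of the reduced moduli space of stable maps of genus zero and degree one to $M$.
\end{proposition}

\begin{proof}
First, every non-split extension $A\to E\to C$ is stable (cf.~\cite[\S 2]{LLPZ}). Otherwise, let $T\neq0$ be the part of $E$ of phase greater than $\varphi$. Both $[T]$ and $v-[T]$ are non-negative integral combinations of $a$ and $c$, and $h(T)<0$. So $[T]=c$, and $T$ is stable of the same phase as $C$. As $\Hom(T,A)=0$, the map $T\to C$ is an isomorphism, and the extension splits.

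Thus a point of $\GG$ gives a family $A\boxtimes\oh\to\cE\to C\boxtimes\oh(-1)$ over $\PP^1$. Here $W_0=A$, so its degree is one. This defines a morphism from $\GG$ to the space of stable maps.

Conversely, a stable map of degree one has irreducible domain by Proposition~\ref{prop-positive}. By the same proposition, each stable factor of $W_k$ has positive height. Since $h(W_k)=1$, every $W_k$ is stable. There is a unique $k$ with $[W_k]=a$, and then $W_k\in M(a)$ and $W_{k-1}[1]\in M(c)$. By \eqref{eq-beilinson}, the family is given by a linear map $\CC^2\to\Ext^1(W_{k-1}[1],W_k)$. This map is injective because each $E_t$ is indecomposable. So the morphism from the smooth projective variety $\GG$ is bijective, and the result follows.
\end{proof}

\subsection{Hecke curves}

From now on we write $U(\ell)$, or just $U$, for $U_{-1}(\ell)$. It has phase $-\frac13$ and height $\delta$. Let $E\in M$ be non-special and let $\alpha\colon U\to E$ be non-zero. We form the exact triangle
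\[U\xrightarrow{\alpha}E\to B\xrightarrow{e_0}U[1],\qquad B\in\cP([\varphi,\tfrac23]).\]
Any other class $e\in\Ext^1(B,U)$ defines an extension $U\to E_e\to B$ of class $v$.

\begin{lemma}\label{lem-hecke-stable}
The object $E_e$ is stable for every $e\neq0$.
\end{lemma}

\begin{proof}
The phases of $E_e$ lie in $[-\frac13,\frac23]$. If $E_e$ is not stable, there is an exact triangle $T\to E_e\to T'$ with $0\neq T\in\cP((\varphi,\frac23])$ and $T'\in\cP([-\frac13,\varphi])$. Put
\[C:=\cone(T\to E_e\to B),\qquad A:=\cone(E\to B\to C)[-1].\]
The octahedral axiom gives exact triangles
\[T'\to C\to U[1],\qquad U\to A\to T.\]
The first one, together with $B\to C\to T[1]$, shows that $C\in\cP([\varphi,\frac23])$. The second one, together with $C[-1]\to A\to E$, shows that $A\in\cP([-\frac13,\varphi])$. Moreover $h(A)=\delta+h(T)<\delta$.

By Lemma~\ref{lem-nonspecial}~(1), either $A=0$ or $C=0$. In the first case $E\to B$ has a left inverse, so $\alpha=0$. In the second case $E_e\to B$ has a right inverse, so $e=0$. Both are contradictions.
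\end{proof}

Since $\Hom(E,U)=0$, we have an exact sequence
\begin{equation}\label{eq-hecke}
0\to\CC e_0\to\Ext^1(B,U)\to\Ext^1(E,U)\xrightarrow{-\circ\alpha}\Ext^1(U,U).
\end{equation}
So a two-dimensional subspace $\Pi\subset\Ext^1(B,U)$ containing $e_0$ is the same as a non-zero $\beta\colon E\to U[1]$ with $\beta\circ\alpha=0$, up to a scalar.

\begin{definition}
The \emph{Hecke curve} attached to $(\ell,\alpha,\beta)$ is the morphism $\PP(\Pi)\to M$ defined by the universal extension $U\boxtimes\oh\to\cE\to B\boxtimes\oh(-1)$. We mark the point $[e_0]$, which maps to $E$.
\end{definition}

For a Hecke curve we have $W_0=U$, so its degree is $\delta$.

\begin{theorem}\label{thm-minimal}
Let $E\in M$ be non-special, and let $f\colon\PP^1\to M$ be non-constant with $f(t_0)=E$. Then $\deg f\geq\delta$. If equality holds, then $(f,t_0)$ is the Hecke curve attached to a unique triple $(\ell,[\alpha],[\beta])$.
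\end{theorem}

\begin{proof}
Assume that $\deg f\leq\delta$. By Proposition~\ref{prop-positive}, the HN factors of each $W_k$ have positive heights, and these add up to $\deg f$.

\textbf{Step 1.} We claim that some $W_k$ has an HN factor with phase in $(-\frac23,0)$. Suppose not, and apply Lemma~\ref{lem-cut} with $\theta=-\frac13$. Then $W_j^+\in\cP([0,\varphi))$ and $W_j^-\in\cP((\varphi-1,-\frac23])$ for all $j$. So for each $k$ we get
\[E_{t_0}^+\in\cP([0,\varphi]),\qquad E_{t_0}^-\in\cP([\varphi,\tfrac13]),\qquad h(E_{t_0}^+)=h(W_k^+)-h(W_{k-1}^+)\leq\delta.\]
Since $E$ is non-special, one of $E_{t_0}^\pm$ vanishes. By Lemma~\ref{lem-cut}, either $W_{k-1}^+=W_k^+=0$ or $W_{k-1}^-=W_k^-=0$. As no $W_k$ is zero, the same alternative holds for all $k$. Then the classes $[W_0]+kv$, for $k\in\ZZ$, all lie in a sector of angle less than $\pi$. This is impossible.

\textbf{Step 2.} Take $k$ as in Step 1. By Lemma~\ref{lem-height}, we have $\deg f=\delta$ and $W_k\cong U(\ell)$ for some line $\ell$. With $B:=W_{k-1}[1]$, the triangle \eqref{eq-beilinson} becomes
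\[U\boxtimes\oh\to\cE(k)\to B\boxtimes\oh(-1).\]
Let $\alpha\colon U\to E$ be the first map at $t_0$. If $\alpha=0$, then $E[-1]$ is a summand of $W_{k-1}$, contrary to Proposition~\ref{prop-positive}. The family is given by a linear map $\CC^2\to\Ext^1(B,U)$, which is injective because each $E_t$ is indecomposable. So $f$ is a Hecke curve.

Finally, $k$ is the only integer with $[W_k]=\zeta^{-1}$. Hence $\ell$, $[\alpha]$ and $\Pi$ are determined by $(f,t_0)$.
\end{proof}

\section{The variety of Hecke curves through a point}\label{sec-variety}

In this section we assume that $2\leq m<n$. We describe the Hecke curves through a point $E$ as a variety over $F$, and show that this variety determines $E$.

\subsection{Equations}

Consider the families $\cU'=\pr(\oh_P)[-2]$ and $\cU=\pr(\oh_P(1))[-2]$ over $F$. By Lemma~\ref{lem-pencil}, their fibers are $U_{-3}(\ell)$ and $U(\ell)$, and $S(\cU')\cong\cU[1]$ by \eqref{eq-serre}. Let $E\in M$ be non-special. By Lemma~\ref{lem-nonspecial}~(2), the relative complexes
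\[V_E:=\RHom(\cU,E),\qquad V'_E:=\RHom(\cU',E)\]
are vector bundles on $F$, of ranks $m$ and $n$. Composition with linear forms on $\ell$ gives a map
\[\mu_E\colon\cS^\vee\to V_E^\vee\otimes V'_E.\]
Let $\cK\subset q^*\cS^\vee$ be the line bundle on $P$ of linear forms vanishing at the given point of the line.

\begin{lemma}\label{lem-presentation}
The cone of the map $q^*V_E\to q^*V'_E\otimes\cK^{-1}$ induced by $\mu_E$ is isomorphic to $p^*(E(1))$. In particular, $E$ has rank $n-m$.
\end{lemma}

\begin{proof}
Over $(\ell,y)\in P$ we have the family of exact sequences
\[0\to\cK\otimes\oh_\ell\to\oh_\ell(1)\to\oh_y(1)\to0.\]
Apply $\RHom(-,E)$ relative to $P$. By adjunction, the first two terms give $q^*V_E'\otimes\cK^{-1}[-2]$ and $q^*V_E[-2]$. Since $\omega_Y=\oh_Y(-2)$, Grothendieck duality for the graph of $p$ shows that the last term gives $p^*(E(1))[-3]$.
\end{proof}

Let
\[\cC_E\subset\PP(V_E)\times_F\PP((V'_E)^{\vee})\]
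be the zero scheme of the section of $\cS\otimes\oh(1,1)$ defined by $\mu_E$, and let $\pi\colon\cC_E\to F$ be the projection. By Serre duality, $(V'_E)^{\vee}$ has fibers $\Ext^1(E,U)$. For $s\in H^0(\oh_\ell(1))$, the pairing of $\beta$ with $\alpha\circ s$ equals the pairing of $\beta\circ\alpha$ with $s$. So by Lemma~\ref{lem-pencil}, $\cC_E$ is the scheme of triples $(\ell,[\alpha],[\beta])$ with $\beta\circ\alpha=0$.

Since $n\geq3$, we have the following fact.
\begin{equation}\label{eq-fibers}
\text{Every fiber of }\cC_E\to\PP(V_E)\text{ is a non-empty projective space.}
\end{equation}

\begin{definition}
A fiber of $\Phi\colon M\to J(Y)$ is \emph{smooth} if $\Phi$ is smooth along it. It is \emph{good} if it is smooth and not contained in $\Sigma$.
\end{definition}

By Proposition~\ref{prop-codim}, a general fiber is good, and every smooth fiber is good if $m\geq7$. Let $X$ be either $M$ or a good fiber. Then $X$ is irreducible, $K_X=K_M|_X$, and $X$ contains every rational curve of $M$ that meets it. For $E\in X$, let $\cR_E$ be the moduli space of one-pointed stable maps of genus zero and degree $\delta$ to $X$ which send the marked point to $E$. Let $\psi$ be the line bundle on $\cR_E$ given by the cotangent line at the marked point.

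\begin{proposition}\label{prop-variety}
For very general $E\in X$, the scheme $\cC_E$ is a smooth variety of the expected dimension $\delta-2$, and $(\cR_E,\psi)\cong(\cC_E,\oh(1,1))$.
\end{proposition}

\begin{proof}
We may assume that $E\notin\Sigma$, and that all rational curves in $X$ through $E$ are free \cite[II.3.11]{Ko}. By Proposition~\ref{prop-positive} and Theorem~\ref{thm-minimal}, a stable map in $\cR_E$ has irreducible domain and is birational onto its image. So $\cR_E$ is a fine moduli space, and by freeness it is smooth of dimension $\delta-2$.

Over $\cC_E$, let $\cB$ be the cone of $\alpha\colon\cU\otimes\oh(-1,0)\to E\boxtimes\oh$. The relative version of \eqref{eq-hecke} gives a subsheaf $\Pi$ of the relative $\Ext^1(\cB,\cU)$, with an exact sequence
\[0\to\oh(1,0)\to\Pi\to\oh(0,-1)\to0.\]
The relative $\Ext^i(\cB,\cU)$ vanish for $i\leq0$, so there is a universal extension over $\PP(\Pi)$. This is the family of Hecke curves, and it defines a morphism $\cC_E\to\cR_E$. The tangent line at the marked point is $\sHom(\oh(1,0),\oh(0,-1))$, so $\psi$ pulls back to $\oh(1,1)$.

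The morphism is bijective by Theorem~\ref{thm-minimal}. Hence $(\cC_E)_{\mathrm{red}}\cong\cR_E$ by Zariski's main theorem. Thus $\cC_E$ has the expected dimension, so it is Cohen--Macaulay. By \eqref{eq-fibers} it is connected, hence irreducible, and it is a projective bundle over a dense open subset of $\PP(V_E)$. So it is generically reduced, and therefore reduced.
\end{proof}

\begin{lemma}\label{lem-invariants}
Let $E$ be as in Proposition~\ref{prop-variety}.
\begin{enumerate}
\item We have $\pi_*\oh=\oh_F$, $\pi_*\oh(1,0)=V_E^\vee$ and $\pi_*\oh(0,1)=V'_E$. The map $\mu_E$ identifies $\cS^\vee$ with the kernel of the multiplication map $V_E^\vee\otimes V'_E\to\pi_*\oh(1,1)$.
\item The group $\Pic(\cC_E)/\pi^*\Pic(F)$ is torsion-free, and in this group the canonical class is $\oh(2-m,2-n)$.
\item The general fiber of $\pi$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), twist and push forward the Koszul resolution
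\[0\to\det\cS^\vee\otimes\oh(-2,-2)\to\cS^\vee\otimes\oh(-1,-1)\to\oh\to\oh_{\cC_E}\to0.\]
Here we use that $\oh(-1,j)$, $\oh(j,-1)$ and $\oh(j,-2)$ have no cohomology on $\PP^{m-1}\times\PP^{n-1}$, since $m\geq2$ and $n\geq3$.

In (2), the canonical class is given by adjunction. Suppose that $L^{\otimes k}$ is pulled back from $F$, with $k\geq1$. Then, locally on $F$, the line bundle $L$ comes from a $\ZZ/k$-torsor. By \eqref{eq-fibers} and proper base change, we have $\pi_*(\ZZ/k)=\ZZ/k$ and $R^1\pi_*(\ZZ/k)=0$. So this torsor is pulled back from the base. As $\pi_*\oh=\oh_F$, it follows that $\pi_*L$ is a line bundle and $L\cong\pi^*\pi_*L$.

For (3), the general fiber is smooth and connected. By \eqref{eq-fibers}, it is birational to a projective bundle over $\PP^{m-1}$.
\end{proof}

\subsection{Descent from the universal line}

We need two lemmas, in which slopes are taken with respect to $\oh_Y(1)$. The first is the well-known negativity property of a cover with no \'etale part; compare \cite{BP} for curves.

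\begin{lemma}\label{lem-negative}
Let $\rho\colon\widetilde Y\to Y$ be a finite Galois cover, with $\widetilde Y$ normal and connected. Then $\mu_{\max}(\rho_*\oh_{\widetilde Y}/\oh_Y)<0$.
\end{lemma}

\begin{proof}
Let $G$ be the Galois group. We identify the quotient with the trace-free part of $\rho_*\oh_{\widetilde Y}$, which is reflexive and has no sections. Suppose that it has a subsheaf $\cG$ of rank $r>0$ and slope $\geq0$. After removing a closed subset of codimension at least two from $Y$, we may assume that $\rho$ is flat and that $\cG$ is locally free.

Then $\rho^*\cG$ embeds into $\rho^*\rho_*\oh\subset\oh^{\oplus G}$. A suitable projection $\rho^*\cG\to\oh^{\oplus r}$ is generically an isomorphism. By the condition on the slope, its determinant vanishes on no divisor. So $\rho^*\cG\cong H\otimes\oh$, where $H=H^0(\rho^*\cG)$ is a representation of $G$.

The stabilizer of a point acts trivially on the fiber of $\rho^*\cG$ at that point, and hence on $H$. These stabilizers generate $G$, by purity of the branch locus and because $Y$ is simply connected. So $H$ is trivial, and $\cG$ has a non-zero section. This section extends to the trace-free part over all of $Y$, which is a contradiction.
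\end{proof}

\begin{lemma}\label{lem-descent}
Let $E,E'\in\D^b(Y)$ be indecomposable objects of non-zero rank. If $p^*E'\cong p^*E\otimes L$ for a torsion line bundle $L$ on $P$, then $E'\cong E$.
\end{lemma}

\begin{proof}
Since $\oh_Y$ is a summand of $\mathrm{R}p_*\oh_P$, the object $E'$ is a summand of $E\otimes\mathrm{R}p_*L$. Write $\mathrm{R}p_*L=\oh_Y\oplus\cT$ if $L$ is trivial, and $\mathrm{R}p_*L=\cT$ otherwise. Away from codimension two, $\cT$ is a vector bundle.

Let $\widetilde P\to P$ be the connected \'etale cyclic cover defined by $L$. Let $\widetilde Y$ be the normalization of $Y$ in a Galois closure of the function field of $\widetilde P$. Then $\cH^0(\cT)$ embeds into $\rho_*\oh_{\widetilde Y}/\oh_Y$. So $\mu_{\max}(\cH^0(\cT))<0$ by Lemma~\ref{lem-negative}.

For a complex $K$ with full support, let $\mu^+(K)$ be the largest value of $\mu_{\max}$ on the non-zero sheaves $\cH^i(K)/\mathrm{torsion}$. In characteristic zero, $\mu_{\max}$ is additive on tensor products. Hence $\mu^+(E\otimes\cT)<\mu^+(E)$.

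Suppose that $E'\not\cong E$. By the Krull--Schmidt theorem, $E'$ is a summand of $E\otimes\cT$, so $\mu^+(E')<\mu^+(E)$. Exchanging $E$ and $E'$, and replacing $L$ by $L^{-1}$, gives the opposite inequality. This is a contradiction.
\end{proof}

\subsection{Reconstruction of the object}

\begin{proposition}\label{prop-reconstruct}
Let $E\in M_Y(v)$ and $E'\in M_{Y'}(v)$ be as in Proposition~\ref{prop-variety}. If there is an isomorphism $\gamma\colon\cC_E\to\cC_{E'}$ with $\gamma^*\oh(1,1)\cong\oh(1,1)$, then $E'\cong f_*E$ for some isomorphism $f\colon Y\to Y'$.
\end{proposition}

\begin{proof}
The surfaces $F$ and $F'$ lie in abelian varieties. So by Lemma~\ref{lem-invariants}~(3), $\gamma$ induces a birational map between them, and this map is an isomorphism. By Corollary~\ref{cor-F}, it comes from an isomorphism $f\colon Y\to Y'$. Using $f$, we may assume that $Y=Y'$ and that $\gamma$ is an isomorphism over $F$. We must show that $E\cong E'$.

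The isomorphism $\gamma$ preserves $\omega_{\cC_E}\otimes\oh(1,1)^{\otimes(n-2)}$, which equals $\oh(n-m,0)$ modulo $\Pic(F)$. Since $n\neq m$, Lemma~\ref{lem-invariants}~(2) shows that $\gamma$ preserves $\oh(1,0)$ modulo $\Pic(F)$. So there is a line bundle $N$ on $F$ such that
\[\gamma^*\oh(1,0)\cong\oh(1,0)\otimes\pi^*N^{-1},\qquad\gamma^*\oh(0,1)\cong\oh(0,1)\otimes\pi^*N.\]
By Lemma~\ref{lem-invariants}~(1), we obtain isomorphisms $V_{E'}\cong V_E\otimes N$ and $V'_{E'}\cong V'_E\otimes N$. Under them, $\mu_{E'}$ and $\mu_E$ differ by an automorphism of $\cS^\vee$, which is a scalar by Corollary~\ref{cor-F}. Now Lemma~\ref{lem-presentation} gives
\[p^*E'\cong p^*E\otimes q^*N.\]
The objects $E$ and $E'$ have rank $n-m\neq0$ and the same determinant. So $q^*N$ is torsion. As stable objects are indecomposable, we conclude by Lemma~\ref{lem-descent}.
\end{proof}

\section{Torelli theorems for moduli spaces and their Fano fibers}\label{sec-torelli}

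\subsection{Classes of type $(m,n)$ with $m\geq2$}

\begin{theorem}\label{thm-iso}
Let $v=n+m\zeta$ and $v'=n'+m'\zeta$ be primitive, with $2\leq m<n$ and $2\leq m'<n'$. Suppose that either $X=M_Y(v)$ and $X'=M_{Y'}(v')$, or that $X$ and $X'$ are good fibers in these spaces. Let $g\colon X\to X'$ be an isomorphism. Then $v=v'$, and there is a unique isomorphism $f\colon Y\to Y'$ with $g=f_*|_X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm-minimal} and \eqref{eq-fibers}, the least degree of a rational curve through a general point of $X$ is $m+n$. So $m+n=m'+n'$. Comparing dimensions gives $m^2+mn+n^2=m'^2+m'n'+n'^2$. Hence $mn=m'n'$ and $v=v'$.

Let $E\in X$ be very general. Then $g$ induces an isomorphism $\cR_E\cong\cR_{g(E)}$ preserving $\psi$. By Propositions~\ref{prop-variety} and~\ref{prop-reconstruct}, we have $g(E)\cong f_*E$ for some isomorphism $f\colon Y\to Y'$. There are only finitely many such $f$, and $X$ is irreducible. So one $f$ works on a dense subset of $X$, and then $g=f_*|_X$.

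For uniqueness, suppose that $f\in\Aut(Y)$ acts trivially on $X$. Then it fixes every Hecke curve through a point $E\in X\setminus\Sigma$. By the uniqueness in Theorem~\ref{thm-minimal} and the surjectivity of $\pi$, it fixes every line of $Y$. So $f$ is the identity.
\end{proof}

\begin{corollary}\label{cor-fibers}
Let $v,v'$ be primitive classes of types $(m,n)$ and $(m',n')$ with $m,m'\geq2$. Every isomorphism between general fibers of the Abel--Jacobi maps of $M_Y(v)$ and $M_{Y'}(v')$ is the restriction of a standard isomorphism. If $m,m'\geq7$, this holds for all smooth fibers.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-moduli}~(1), the map $\Phi$ is the Albanese map. So standard isomorphisms permute the fibers, and we may assume that $v=n+m\zeta$ and $v'=n'+m'\zeta$. The fibers in the statement are good by Proposition~\ref{prop-codim}, and we apply Theorem~\ref{thm-iso}.
\end{proof}

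\subsection{Arbitrary primitive classes}

\begin{theorem}\label{thm-torelli}
Let $Y,Y'$ be smooth cubic threefolds and let $v,v'$ be primitive classes. Then $M_Y(v)\cong M_{Y'}(v')$ if and only if $Y\cong Y'$ and $v,v'$ have the same type.
\end{theorem}

\begin{proof}
One direction is given by standard isomorphisms. For the other, we assume that $v=n+m\zeta$ with $0\leq m\leq n$, and we show how to read off $Y$ and $(m,n)$ from the variety $M=M_Y(v)$.

If $\dim M=2$, then the type is $(0,1)$ and $M\cong F$, so Corollary~\ref{cor-F} applies. If $\dim M=4$, then the type is $(1,1)$, and $Y$ is the union of the rational curves in $M$ by Theorem~\ref{thm-moduli}~(3).

In all other cases $1\leq m<n$. By Proposition~\ref{prop-lines}, $M$ determines the variety $\GG$, which is a Grassmann bundle over $M(a)\times M(c)$. We have $|c|^2>1$, and $|a|^2=1$ exactly when $m=1$. By Theorem~\ref{thm-moduli}, the MRC quotient of $\GG$ therefore has dimension at most $7$ if $m=1$, and at least $8$ if $m\geq2$. So $M$ detects which of the following two cases occurs.

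\textbf{Case 1 ($m\geq2$):} This is Theorem~\ref{thm-iso}.

\textbf{Case 2 ($m=1$):} The dimension of $M$ determines $n$. We have $a=1$ and $c=(n-1)+\zeta$, so $M(a)\cong F$.

If $n\geq3$, the MRC quotient of $\GG$ is birational to $F\times J(Y)$, whose Iitaka fibration has base $F$. If $n=2$, then $\GG\cong F\times M(1+\zeta)$. The union of the rational curves in $\GG$ is $F\times Y$, whose MRC quotient is $F$. In both cases $M$ determines the birational class of $F$. Since $\omega_F$ is ample, $M$ determines $F$, and hence $Y$ by Corollary~\ref{cor-F}.
\end{proof}

\begin{corollary}\label{cor-standard}
Let $v$ be a primitive class of type $(m,n)$ with $m\geq2$. Then every isomorphism $M_Y(v)\cong M_{Y'}(v')$, with $v'$ primitive, is standard, and $\Aut(M_Y(v))=\Aut(Y)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-torelli}, the class $v'$ also has type $(m,n)$. After composing with standard isomorphisms, we may assume that $v=v'=n+m\zeta$. Now apply Theorem~\ref{thm-iso}.
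\end{proof}

\begin{remark}\label{rmk-limits}
For the types $(1,n)$, the proof above recovers $Y$ and $n$, but it does not describe the isomorphisms. The reason is that the inequality $mn>m+n$ fails when $m=1$, so the proof of Proposition~\ref{prop-codim} no longer provides non-special objects.
\end{remark}

\end{document}
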